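\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\title{Rayleigh--Plesset dynamics at low driving frequency:\\
the dynamic Blake threshold and the exact expansion law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The onset of violent collapses and the maximum radius of a sonoluminescing bubble are usually estimated from a static threshold and from patched approximations to the Rayleigh--Plesset (RP) equation. Here both are derived, with proofs, as low-frequency asymptotics of the RP equation including viscosity, surface tension, sound radiation and a van der Waals core. We obtain (i) the onset threshold to every order in the frequency $\omega$, in closed form through $\omega^2$, with a transition narrower than any power of $\omega$; (ii) the exact limiting shape of the oscillation above onset, valid in all cycles after the first, and the first correction to the maximum radius; and (iii) a proof that the limiting expansion ratio has exactly one maximum as a function of the ambient radius, for driving amplitudes up to 1.5 times the ambient pressure. This maximum lies strictly above the Blake radius. A sharp asymptotic bound on the gas concentration needed for diffusive stability follows from (ii).
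\end{abstract}

\section{Introduction}

\subsection{Sonoluminescence and the giant response}

A micron-sized gas bubble in a sound field of amplitude $P_a$ and angular frequency $\omega$ responds in one of two ways. It may follow the pressure quasistatically. Or it may expand to many times its ambient radius $R_0$ and collapse once per cycle, as in single bubble sonoluminescence. Two questions are central to the hydrodynamic theory: where the change between the two motions occurs, and how the maximum radius $R_{max}$ depends on $P_a$ and $R_0$. The second answer governs the collapse energy and the diffusive stability of the bubble.

\subsection{Earlier work on onset and expansion}

Building on L\"ofstedt, Barber \& Putterman (1993), Hilgenfeldt, Brenner, Grossmann \& Lohse (1998, hereafter HBGL) answered both questions approximately. They identified the onset with the static threshold of Blake (1949), which contains neither frequency nor viscosity. They obtained $R_{max}$ by patching two approximations to the inertial terms, starting from an estimated radius $1.6R_0$. Surface tension entered as a constant pressure, chosen so that the maximum of $R_{max}/R_0$ falls at the large-amplitude form of the Blake radius. That maximum, also studied by Akhatov \emph{et al.} (1997), explains stable diffusive equilibria. Louisnard \& Gomez (2003) and Louisnard (2008) refined these formulas within the same scheme. The results agree well with numerical solutions, but their errors are not controlled.

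Dynamic thresholds have been studied as well. Harkin, Nadim \& Kaper (1999) derived a normal form for slightly subcritical bubbles and found its threshold numerically. They noted that the static fold governs low frequencies. Coulombel \& Denner (2025) computed thresholds for tension pulses and recovered Blake's value for long pulses. Hakl, Torres \& Zamora (2012) gave existence conditions for periodic solutions of RP-type equations.

Several ideas used below come from the theory of slow--fast systems. A threshold solution that continues from a stable onto an unstable branch is a canard (Beno\^it \emph{et al.} 1981; Krupa \& Szmolyan 2001). The first-order shift of the threshold is an instance of the overshoot law of Ritchie, Karabacak \& Sieber (2019). The Airy-function delay at a fold is classical (Mishchenko \& Rozov 1980). These local results do not describe the unbounded expansion, or the collapse that has to reset the bubble for the next cycle. To our knowledge, neither the threshold formula nor the results on the complete RP cycle given below have been obtained before.

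\subsection{Summary of results}

All statements concern the limit $\omega\to0$ for a given bubble and liquid. We quote them here for an isothermal ideal gas. Let $P_0$ be the ambient pressure, $P_B$ the static Blake amplitude and $R_B=4\sigma/[3(P_B-P_0)]$ the critical radius. With surface tension $\sigma$, viscosity $\eta_l$, density $\rho_l$ and sound speed $c_l$, put
\[
k^2=\frac{P_B}{3(P_B-P_0)},\qquad \vartheta_s=\frac{2\sigma}{c_l},\qquad \vartheta=4\eta_l+\vartheta_s .
\]
In \S\,\ref{sec:thr} the onset amplitude is shown to be
\begin{equation}\label{main1}
P_a^c=P_B+k\vartheta\omega+k^2\left[\frac{23}{6}\rho_lR_B^2+\frac{(187k^2+27)\vartheta^2-336k^2\vartheta\vartheta_s+144k^2\vartheta_s^2}{72P_B}\right]\omega^2+O(\omega^3).
\end{equation}
The HBGL threshold is the first term.

Above onset (\S\,\ref{sec:tour}), the bubble behaves like an empty cavity born with zero radius at the phase $\omega t=-\theta$, where $\cos\theta=P_B/P_a$. With $p=P_a/P_0$,
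\begin{equation}\label{main2}
R_{max}=\frac1\omega\sqrt{\frac{P_0}{\rho_l}}\left\{M(p,\theta)-\Omega\,\frac{\partial M}{\partial\theta}\left[\frac{2\vartheta^2\omega^2}{3(P_B-P_0)\sqrt{P_a^2-P_B^2}}\right]^{1/3}+o(\omega^{2/3})\right\}.
\end{equation}
Here $-\Omega=-2.338\ldots$ is the first zero of the Airy function, and $M$ is the maximum of the solution of (\ref{lim}) below, which contains only $p$ and $\theta$. Since $M(p,0)>0$, the scaled maximum radius jumps at onset.

In \S\,\ref{sec:diff} we show that $M$ is increasing in $\theta$, and strictly log-concave if $p\le3/2$. This gives the unique maximum of the expansion ratio. We also find the limiting diffusive balance. Section~\ref{sec:role} discusses magnitudes and \S\,\ref{sec:concl} the limits of the results.

\section{Rayleigh--Plesset bubble dynamics}

\subsection{Notation and parameters}

We use the equation of HBGL,
\[
\rho_l\Big(R\frac{\dd^2R}{\dd t^2}+\frac32\Big(\frac{\dd R}{\dd t}\Big)^2\Big)=p_{gas}+\frac{R}{c_l}\frac{\dd p_{gas}}{\dd t}-\frac{4\eta_l}{R}\frac{\dd R}{\dd t}-\frac{2\sigma}{R}-P_0+P_a\cos\omega t .
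\]
From now on radii are measured in $R_0$, pressures in $P_0$, and time $\tau$ in $R_0(\rho_l/P_0)^{1/2}$. Dots denote $\dd/\dd\tau$ and primes $\dd/\dd x$, where $x=\omega t$. Define
\[
\Lambda=\frac1\omega\sqrt{\frac{P_0}{\rho_l}},\quad \eps=\frac{R_0}{\Lambda},\quad \ell=\frac{2\sigma}{P_0},\quad\alpha=\frac{\ell}{R_0},\quad \nu=\frac{4\eta_l}{R_0\sqrt{\rho_lP_0}},\quad \mu=\frac{\sqrt{P_0/\rho_l}}{c_l}.
\]
The equation becomes
\begin{equation}\label{rp}
\dot R=v,\qquad R\dot v+\tfrac32v^2+D(R)v=S(R)+T(x),\qquad \dot x=\eps,
\end{equation}
with the tension $T=p\cos x-1$ and
\[
G=(1+\alpha)\Big(\frac{1-h^3}{R^3-h^3}\Big)^{\kappa},\qquad S=G-\frac{\alpha}{R},\qquad D=\frac\nu R+\mu R|G_R| .
\]
The numbers $\alpha,\nu,\mu>0$, the polytropic exponent $\kappa\ge1$ and the core radius $0\le h<1$ are fixed as $\eps\to0$. The letters $c$ and $C$ denote positive constants independent of $\eps$.

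The function $R^2|G_R|$ falls from $\infty$ to $0$ with negative derivative. Hence $S$ has a single minimum, at $R=R_c$, with $S_2=S_{RR}(R_c)>0$, and $S<0$ for $R\ge R_c$. The Blake tension and amplitude are
\[
b=-S(R_c)>0,\qquad p_B=1+b .
\]
For $h=0$ and $\kappa=1$ one has $b^2=4\alpha^3/[27(1+\alpha)]$. We write $D_c=D(R_c)=(\nu+\mu\alpha)/R_c$.

The amplitude $p$ ranges over a compact subset of $(1,\sqrt{1+\pi^2})$, where $\sqrt{1+\pi^2}\approx3.30$. A \emph{cycle} is the interval $-x_+\le x\le2\pi-x_+$, with $x_+=\arccos(1/p)$, or one of its translates by multiples of $2\pi$. The initial state $(R,v)$ at $x=-x_+$ lies in an arbitrary fixed compact subset $\mathcal K$ of $\{R>h\}$.

Sound radiation limits the outward speed. Since $R|G_R|\ge3\kappa G$, we have $S-Dv\le G(1-3\kappa\mu v)$ for $v>0$. So $\dot v<0$ whenever $v\ge\max\{1/(3\kappa\mu),\sqrt p\}$, and therefore
\begin{equation}\label{speed}
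v\le C\quad\text{at all times.}
\end{equation}
The energy $E=\frac12R^3v^2-\int_1^R(S(q)+T)q^2\dd q$ obeys $\dot E=-DR^2v^2-\frac13\eps T'(R^3-1)$ and diverges as $R\to h$. Together with (\ref{speed}), this shows that solutions exist for all later times.

\subsection{The limiting cavity}\label{sec:cav}

For $|\theta|<x_+$ consider
\begin{equation}\label{lim}
rr''+\tfrac32r'^2=T(x),\qquad r(-\theta)=0,\qquad r'\ \text{positive and bounded near }x=-\theta .
\end{equation}
Two other forms of this equation are
\begin{equation}\label{forms}
(r^{3/2}r')'=Tr^{1/2},\qquad (rr')'=T-\tfrac12r'^2 .
\end{equation}
Integrating $(r^3r'^2)'=2Tr^2r'$ shows that the inverse function $x=X(r)$ satisfies
\begin{equation}\label{hod}
X(r)=-\theta+\int_0^r\Big[2\int_0^1T(X(qz))\,z^2\,\dd z\Big]^{-1/2}\dd q .
\end{equation}
Because $T(-\theta)>0$, the right-hand side is a contraction for small $|r|$, also on bounded holomorphic functions of $(r,\theta,p)$. Thus (\ref{lim}) has a unique solution $r(x;\theta)$, analytic up to $x=-\theta$.

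By (\ref{forms}), $r^{3/2}r'$ increases until $x_+$ and then decreases until $2\pi-x_+$, as long as $r>0$. Also
\[
r^2\le2\int_{-x_+}^x(x-s)T(s)\,\dd s ,
\]
and at $x=2\pi-x_+$ this bound equals $4\pi(\sqrt{p^2-1}-\pi)<0$. Hence $r$ has a single, non-degenerate maximum $M(p,\theta)$ at some $x_m>x_+$. It returns to zero at a phase $x^*<2\pi-x_+$, where $r'\to-\infty$. We set $r=0$ outside $(-\theta,x^*)$.

\subsection{The two regimes}

\begin{theorem}\label{th1}
There are numbers $p_1,p_2,\dots$, given by (\ref{rec}), with the following property. For $N\ge1$ let $p^{(N)}=p_B+\sum_{j=1}^Np_j\eps^j$. There is a constant $C_N$ such that, as $\eps\to0$:
\begin{enumerate}
\item[(a)] if $p\le p^{(N)}-C_N\eps^{N+1}$, then $R\le R_c+o(1)$ throughout the cycle;
\item[(b)] if $p\ge p^{(N)}+C_N\eps^{N+1}$, then $\eps R(x)=r(x;\theta)+o(1)$ throughout the cycle, where $\theta=\arccos(p_B/p)$.
\end{enumerate}
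These estimates are uniform in $p$, in the initial state, and over all cycles after the first. In both cases (\ref{rp}) has a solution with the period of the driving that obeys them.
\end{theorem}

\begin{theorem}\label{th2}
For fixed $p>p_B$, in every cycle after the first,
\[
\eps\max R=M(p,\theta)-\frac{\Omega}{\beta}\,M_\theta(p,\theta)\,\eps^{2/3}+o(\eps^{2/3}),\qquad \beta^3=\frac{S_2\,p\sin\theta}{2D_c^2}.
\]
\end{theorem}

For $h=0$ and $\kappa=1$, $S_2=3b/R_c^2$, and Theorem~\ref{th2} is (\ref{main2}). By compactness it suffices to prove the estimates along sequences with $\eps\to0$, $p\to p_0$ and convergent initial states. We follow one cycle, and pass to all cycles in \S\,\ref{sec:reb}.

\subsection{Slow motion}\label{sec:slow}

If $T<b$ is frozen, (\ref{rp}) has a linearly stable equilibrium $(R_s(T),0)$ with $R_s<R_c$. For $T\le0$ it is the only equilibrium and $E$ is a proper Lyapunov function, so it attracts every state.

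We use Tikhonov's (1952) theorem in the following form. Suppose that $T<b$ on $[x_1,x_2]$, and that the state at $x_1$ converges to a point in the basin of the frozen equilibrium. Then the solution follows the frozen flow in an initial layer of vanishing width in $x$. After this layer it converges uniformly to $(R_s(T(x)),0)$, up to $x_2$. This settles the case $p_0<p_B$.

Let $p_0\ge p_B$ and $x_0=-\arccos(p_B/p_0)$. Regard $x,p,\eps$ as state variables. The equilibrium $(R,v,x,p,\eps)=(R_c,0,x_0,p_0,0)$ has the eigenvalue $-D_c/R_c$ and a fourfold eigenvalue zero. The centre manifold theorem (Carr 1981) gives a locally invariant $C^3$ graph $v=H(R,x,p,\eps)$, tangent to the centre subspace. Its invariance means
\begin{equation}\label{H}
H=\frac{S+T-\eps RH_x}{J},\qquad J=D+RH_R+\tfrac32H .
\end{equation}
At the equilibrium, $H=H_R=0$, $J=D_c$ and $H_p=\cos x_0/D_c>0$.

We work in a box $|R-R_c|\le d$, $|x-x_0|\le\xi_0$. Here $d$ is small, and $\xi_0$ is so small that $S+T>0$ at $R=R_c\pm d$. Subtracting the invariance equation from (\ref{rp}) gives
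\begin{equation}\label{att}
\frac{\dd}{\dd\tau}(v-H)=-\Big[\frac{D+\frac32(v+H)}{R}+H_R\Big](v-H),
\end{equation}
and the bracket is close to $D_c/R_c$ for small $v$. By Tikhonov's theorem the solution enters the box with $v-H=o(1)$. Therefore, for $x\ge x_0-\xi_0/2$ and as long as it stays in the box,
\begin{equation}\label{red}
\eps R'=H(R,x,p,\eps)+O(e^{-c/\eps}).
\end{equation}
It cannot leave through $R=R_c-d$, where $H>0$. If it leaves through $R=R_c+d$, it does so with $v\ge c$. We then call the exit phase $x_e$.

\section{Dynamic Blake threshold}\label{sec:thr}

\subsection{The threshold series}

At $p=p_B$ the static equation reads $S(Q)-S(R_c)=2p_B\sin^2(x/2)$. Near $x=0$ it has an analytic increasing solution $Q(x)$, with $Q(0)=R_c$ and $Q'(0)=(p_B/S_2)^{1/2}$. This solution is the stable equilibrium for $x<0$ and the unstable one for $x>0$.

Insert $R=Q+\sum_{j\ge1}\eps^jQ_j$ and $p=p_B+\sum_{j\ge1}\eps^jp_j$ into
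\[
\eps^2(RR''+\tfrac32R'^2)+\eps DR'=S+p\cos x-1 .
\]
At order $\eps^j$ one finds $S_R(Q)\,Q_j+p_j\cos x=f_j(x)$, where $f_j$ is analytic and is determined by the lower orders. Since $S_R(Q(x))$ has a simple zero at $x=0$, exactly one choice keeps $Q_j$ analytic:
\begin{equation}\label{rec}
p_j=f_j(0),\qquad Q_j=\frac{f_j-p_j\cos x}{S_R(Q)} .
\end{equation}
The first two source terms are
\[
f_1=D(Q)Q',\qquad f_2=QQ''+\tfrac32Q'^2+(D(Q)Q_1)'-\tfrac12S_{RR}(Q)Q_1^2 .
\]
In particular $p_1=D_c(p_B/S_2)^{1/2}>0$. Appendix~\ref{appA} evaluates $p_2$ and gives (\ref{main1}).

\subsection{The two sides of the threshold}\label{sec:sides}

Let $p_0=p_B$, so that $x_0=0$. Put $\tilde R=Q+\sum_{j=1}^N\eps^jQ_j$ and $\Delta=p-p^{(N)}$, with $|\Delta|\ge C_N\eps^{N+1}$.

The function $\tilde R$ solves the RP equation at amplitude $p^{(N)}$ up to $O(\eps^{N+1})$. So it obeys (\ref{att}) with a source of that size, and hence (\ref{red}) with error $O(\eps^{N+1})$. The difference $\delta=R-\tilde R$ then satisfies
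\begin{equation}\label{delta}
\eps\delta'=\lambda(x)\,\delta+\Sigma(x).
\end{equation}
Here $\lambda$ is the mean of $H_R(\cdot,x,p^{(N)},\eps)$ between $\tilde R$ and $R$, and
\[
\Sigma=H(R,x,p,\eps)-H(R,x,p^{(N)},\eps)+O(\eps^{N+1}).
\]
Since $H_p\ge c$ in the box, we can fix $C_N$ so large that $\Sigma/\Delta\ge c$.

On $[-\xi_0/2,-\xi_0/4]$ both $R$ and $\tilde R$ converge to $Q<R_c$, so $\lambda\le-c$. The initial value of $\delta$ is therefore damped to $O(e^{-c/\eps})$, which is $o(|\Delta|)$. Because $|\lambda|\le C$, equation (\ref{delta}) gives
\begin{equation}\label{sign}
\delta/\Delta\ge c
\end{equation}
at $x=-\xi_0/4$ and for as long afterwards as the solution stays in the box.

Now fix a small $\xi>0$ and let $R_\xi=\frac12(R_c+Q(\xi))$. Differentiating (\ref{H}) at amplitude $p^{(N)}$ gives
\[
H_R=S_R/J+O\big((R-R_c)^2+x^2+\eps\big).
\]
Hence $H_R\ge c\xi$ for $\xi\le x\le2\xi$ and $R_\xi\le R\le R_c+d$, if $d$ and $\eps$ are small. The curve $\tilde R$ lies in this region. If $R$ also stayed there throughout $[\xi,2\xi]$, then $|\delta|$ would reach at least $c|\Delta|e^{c\xi^2/\eps}\to\infty$, which is impossible. This leaves two cases.

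If $\Delta>0$, then $R>\tilde R$ by (\ref{sign}), so the solution leaves through $R_c+d$ before $x=2\xi$. By Tikhonov's theorem it does not leave before $-\xi$. As $\xi$ is arbitrary, $x_e\to0$.

If $\Delta<0$, then $R<\tilde R$, and $R<R_\xi$ at some phase in $[\xi,2\xi]$. The limiting state at that phase lies on the centre manifold, strictly below the unstable equilibrium. The frozen flow there is $\dot R=(S+T)/J$, which carries it monotonically to $R_s$. Tikhonov's theorem then applies for the rest of the cycle. Thus $R\le R_c+O(\xi)+o(1)$ for every $\xi$, apart from the transient at the start of the cycle. This is the estimate in Theorem~\ref{th1}(a).

\section{The cycle of a strongly collapsing bubble}\label{sec:tour}

\subsection{Take-off}\label{sec:take}

Let $p_0>p_B$. Put $y=R-R_c$, $s=x+\theta$ and $T_1=p\sin\theta>0$. By (\ref{H}),
\[
JH=\tfrac12S_2y^2+T_1s+O(|y|^3+s^2+\eps).
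\]
At $y=0$ this is negative for $s\le-C\eps$, so $y<0$ up to that phase. On the curve $y=-K(\eps^{2/3}-s)^{1/2}$, $s\le0$, we have $H\ge cK^2\eps^{2/3}$ for large $K$. The slope of this curve times $\eps$ is at most $\frac12K\eps^{2/3}$. It is therefore a lower barrier for (\ref{red}).

Set $y=\eps^{1/3}Y$ and $s=\eps^{2/3}\zeta$. The barriers bound $Y$ locally on $\zeta<0$. Every subsequential limit is non-positive there and solves
\[
D_cY_\zeta=\tfrac12S_2Y^2+T_1\zeta .
\]
Write $Y=-(2D_c/S_2)\psi_\zeta/\psi$. Then $\psi$ is a combination of $\mathrm{Ai}(-\beta\zeta)$ and $\mathrm{Bi}(-\beta\zeta)$. A non-zero $\mathrm{Bi}$ component would make $Y$ positive as $\zeta\to-\infty$. So $\psi\propto\mathrm{Ai}(-\beta\zeta)$, and $Y$ blows up at $\zeta=\Omega/\beta$.

Once $Y$ has reached a large value $K'$, we have $H\ge cy^2$, and the remaining passage to $y=d$ takes a phase of at most $C\eps^{2/3}/K'$. Hence
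\begin{equation}\label{xe}
x_e=-\theta+(\Omega/\beta+o(1))\,\eps^{2/3}.
\end{equation}
Together with \S\,\ref{sec:sides}, this shows $x_e=-\theta+o(1)$ in all cases covered by Theorem~\ref{th1}(b).

\subsection{Expansion}

For $R\ge R_c+d$, on a short fixed phase interval after $x_e$, we have $S+T\ge c$ and $D\le C$. So $\dot v>0$ whenever $v$ is small and positive. With (\ref{speed}), this gives $c\le v\le C$ on that interval.

We may therefore use $q=\eps R$ as the independent variable. Write $x=X_\eps(q)$, and set $X_\eps=x_e$ for $q\le q_e=\eps(R_c+d)$. Now $\dd(R^3v^2)/\dd R=2R^2(S+T-Dv)$, and $S$ and $D$ are $O(1/R)$. Hence
\[
v^2=2\int_0^1T(X_\eps(qz))z^2\,\dd z+O(\eps/q),\qquad \frac{\dd X_\eps}{\dd q}=\frac1v .
\]
Let $X$ solve (\ref{hod}) with $\theta$ replaced by $-x_e$, and let $m_\eps(q)=\sup_{[0,q]}|X_\eps-X|$. Subtraction gives
\[
m_\eps(q)\le C\eps+C\int_{q_e}^q\big(m_\eps(\tilde q)+\eps/\tilde q\big)\,\dd\tilde q .
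\]
By Gronwall's inequality, $m_\eps=O(\eps|\ln\eps|)$ up to a small fixed value of $q$. At that value the velocities agree to the same order.

From there on, $\eps R$ solves the differential equation in (\ref{lim}) with a regular perturbation of size $O(\eps)$. Thus, for every fixed $\gamma>0$,
\begin{equation}\label{outer}
\eps R(x)=r(x;-x_e)+O(\eps|\ln\eps|)\qquad(x_e\le x\le x^*-\gamma),
\end{equation}
and the derivatives converge at $x^*-\gamma$.

\subsection{Collapse}

Since $x_+<x^*<2\pi-x_+$, we have $T\le-c$ in a fixed neighbourhood of $x^*$. For $R\ge R_c$ and $v<0$ this gives $R\dot v\le-c+C|v|$. So there is a small $v_0>0$, independent of $\gamma$, such that $v\le-v_0$ persists while $R\ge R_c$.

This inequality holds at $x^*-\gamma$ for small $\gamma$. The radius therefore falls monotonically to $R_c$, within a further phase $r(x^*-\gamma)/v_0+o(1)$. Letting $\gamma\to0$, we see that it arrives at $x^*+o(1)$. On the way,
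\[
\frac{\dd}{\dd\tau}(R^3v^2)=2R^2v(S+T)-2DR^2v^2\le CR^2|v| ,
\]
so the arrival speed is $O(\eps^{-3/2})$.

\subsection{Re-expansion and afterbounces}\label{sec:reb}

The collapse carries an energy of order $\eps^{-3}$. We show that only a bounded part of it survives.

Every upward crossing of $R_c$ has $v\le C$, by (\ref{speed}). While $R\ge R_c$ and $v>0$, we have $\dd(R^3v^2)/\dd R\le-2cR^2$. Moreover $\dot v<0$ at any rest point with $R\ge R_c$. Hence $R\le C$ from the arrival at $R_c$ onwards, as long as $T\le-c$.

To bound the duration of the compression, introduce
\[
F(R)=\int_{R_c}^Rq^{1/2}D(q)\,\dd q,\qquad u=\tfrac25R^{5/2},\qquad w=\dot u+F .
\]
Then (\ref{rp}) is exactly $\dot w=R^{1/2}(S+T)$, and $F\to-\infty$ as $R\to h$. From $R|G_R|\ge3G$ we get $R^{1/2}|G_R|\le-\frac65(R^{1/2}G)_R$, and hence $-F\le C(1+R^{1/2}G)$. Also $S+T\ge\frac12G-C$. Therefore, for some $c_1>0$,
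\begin{equation}\label{lien}
\dot w\ \ge\ \tfrac12R^{1/2}G-C\ \ge\ -c_1F-C\ =\ c_1(\dot u-w)-C .
\end{equation}
As $u$ is bounded, $Z=w-c_1u$ obeys $\dot Z\ge-c_1Z-C$, starting from $Z=O(\eps^{-3/2})$. After a time $\tau=O(|\ln\eps|)$ we thus have $w\ge-C$.

At that time $F=w-\dot u\ge-C$ by (\ref{speed}), so $R\ge h+c$. Also $\dot u=w-F\ge-C$. The state has returned to a fixed compact set, at a phase $x^*+o(1)$. The frozen equilibrium attracts all states there, so Tikhonov's theorem applies until the end of the cycle.

For later use we integrate the first inequality in (\ref{lien}) over this compression interval, on which $R\le C$ and $w\le C$. It gives
\begin{equation}\label{gas}
\int GR^4\,\dd x=O(\eps^{-1/2}).
\end{equation}

In both regimes, then, the state at the end of the cycle tends to $(R_s(0),0)$, uniformly over $\mathcal K$. Enlarge $\mathcal K$ to contain a closed disc around this point. For small $\eps$ the period map sends $\mathcal K$ into an $o(1)$ neighbourhood of the centre of the disc. The estimates therefore hold in all later cycles, with no initial transient. Brouwer's theorem gives a fixed point in the disc. This proves Theorem~\ref{th1}. By (\ref{outer}), $\eps\max R=M(p,-x_e)+O(\eps|\ln\eps|)$, and inserting (\ref{xe}) proves Theorem~\ref{th2}.

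\section{Expansion ratio and diffusive equilibria}\label{sec:diff}

\subsection{The maximum of the expansion ratio}

Now fix $p$, $h$ and $\kappa$, and vary $R_0$. With $g=G/(1+\alpha)$,
\[
b(\alpha)=\max_R\,[\alpha/R-(1+\alpha)g(R)] .
\]
As a maximum of affine functions, $b(\alpha)$ is convex. Its derivative $1/R_c-g(R_c)$ is positive because $b>0$, and it increases from $0$ to $\infty$. So the relation
\[
b(\alpha)=p\cos\theta-1
\]
defines a positive, decreasing, concave function $\alpha(\theta)$ on $[0,x_+)$. The value $\theta=0$ corresponds to the static transition radius $R_0^{tr}$ of HBGL, and $\theta\to x_+$ to $R_0\to\infty$. By Theorem~\ref{th1}, the expansion ratio at each $R_0>R_0^{tr}$ is asymptotic to
\begin{equation}\label{ratio}
(\Lambda/\ell)\,\alpha(\theta)\,M(p,\theta).
\end{equation}

\begin{theorem}\label{th3}
For $1<p<\sqrt{1+\pi^2}$ and $0\le\theta<x_+$ one has $M_\theta>0$, and (\ref{ratio}) attains its maximum only at radii strictly above $R_0^{tr}$. If $p\le3/2$, then also $(\ln M)_{\theta\theta}<0$. In that case (\ref{ratio}) increases up to a single radius $R_0^c>R_0^{tr}$ and decreases beyond it.
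\end{theorem}

\begin{proof}
The two inequalities for $M$ are proved in Appendix~\ref{appB}. Since $\alpha_\theta(0)=0$, the product $\alpha M$ has positive slope at $\theta=0$. It tends to zero as $\theta\to x_+$, because $M$ is bounded by \S\,\ref{sec:cav}. So its maximum is interior. For $p\le3/2$, $\ln\alpha+\ln M$ is strictly concave, which gives the last claim.
\end{proof}

For an isothermal ideal gas, $R_0^c$ is determined by
\begin{equation}\label{crit}
\frac{M_\theta}{M}=\frac{2(1+\alpha)}{3+2\alpha}\,\frac{p\sin\theta}{p\cos\theta-1}.
\end{equation}
In the patched approximation, the position of this maximum is an input. Here it is a result, and it stays a finite distance from $R_0^{tr}$ however small the frequency is. Since $R_0-R_0^{tr}\propto\theta^2$ near onset, the limit curve first jumps and then rises as $(R_0-R_0^{tr})^{1/2}$. Formulas that are smooth across $R_0^{tr}$ cannot show either feature.

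\subsection{The diffusive balance}

For slow diffusion, the mass flux into the bubble is proportional to $p_\infty-\langle p_{gas}\rangle_4$ (Fyrillas \& Szeri 1994). Here $p_\infty$ is the partial pressure of the dissolved gas, and $\langle\cdot\rangle_4$ is the cycle average with weight $R^4$.

Take $\kappa=1$ and $R_0>R_0^{tr}$. Outside the compression interval, $GR^4=(1+\alpha)(1-h^3)R+O(1)$. The contribution (\ref{gas}) of that interval is $o(\eps^{-1})$. Theorem~\ref{th1}(b) therefore gives
\begin{equation}\label{p4}
\frac{\langle p_{gas}\rangle_4}{P_0}=\Big(\frac\ell\Lambda\Big)^3\big(\Gamma(\theta)+o(1)\big),\qquad
\Gamma=(1-h^3)\,\frac{1+\alpha}{\alpha^3}\,\frac{\int r\,\dd x}{\int r^4\,\dd x}.
\end{equation}
No estimate of a shape factor is needed.

The ratio of integrals is at least $M^{-3}$, so $\Gamma\to\infty$ as $\theta\to x_+$. Hence $\Gamma$ has a positive minimum $\Gamma_{min}(p)$ on $[0,x_+)$. Write $p_\infty/P_0=\chi\,(\ell/\Lambda)^3$ with $\chi$ fixed.

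If $\chi<\Gamma_{min}$, each given bubble with $R_0>R_0^{tr}$ loses gas at low enough frequency. If $\chi>\Gamma_{min}$, there are radii $R_0^{tr}<R_0^-<R_0^+$ with $\Gamma<\chi$ at the first and $\Gamma>\chi$ at the second. At low frequency the bubble grows at $R_0^-$ and shrinks at $R_0^+$, so it is trapped between them. In this sense the lowest concentration that sustains a strongly collapsing bubble is asymptotically
\[
\frac{p_\infty}{P_0}=\Gamma_{min}(p)\,\frac{8\sigma^3\rho_l^{3/2}\omega^3}{P_0^{9/2}} .
\]

\section{Role of surface tension and liquid viscosity}\label{sec:role}

At leading order, surface tension acts on the expansion only through the starting phase $\theta$. Viscosity does not enter at this order. It shifts the threshold in proportion to $\eta_l\omega$, and it reduces $R_{max}$ by a relative amount of order $(\eta_l\omega)^{2/3}$. In both places, sound radiation adds $\sigma/2c_l$ to $\eta_l$, which is about 2.5\% for water.

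As an illustration, take water at 26.5\,kHz with the material constants of HBGL, and $P_B=1.5$\,atm. Then $k=1$, $R_B=1.92\,\mu$m and $R_0=0.875\,\mu$m. The linear, inertial and quadratic damping terms of (\ref{main1}) are about 680, 390 and 9\,Pa. Their sum, 0.011\,atm, moves the transition radius up by about $0.016\,\mu$m. HBGL report a discrepancy of about $0.01\,\mu$m between their static formula and their numerical transition. This is the same order of magnitude, although their onset criterion is different. A tenfold viscosity raises the linear term to 0.066\,atm.

Equation (\ref{main1}) can be useful only while its corrections are small compared with $P_B-P_0$. At this frequency, the inertial term is $0.008(P_B-P_0)$ for $P_B=1.5$\,atm, but $0.24(P_B-P_0)$ for $P_B=1.2$\,atm. The Airy term in (\ref{main2}) requires damping to dominate inertia during take-off, that is, $\eps^{1/3}\beta R_c/D_c\ll1$. This holds as $\omega\to0$, but not for micron-sized bubbles in water at 26.5\,kHz. It should not be used there as a numerical prediction.

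\section{Conclusions}\label{sec:concl}

At low frequency, the static onset threshold is the first term of an asymptotic series that locates the transition to every algebraic order. Above it, the bubble follows a single limiting curve, starting when the tension reaches Blake's value. Sound radiation resets the bubble after each collapse, so the same description holds in all later cycles. The maximum of the expansion ratio, previously taken from numerical solutions, follows from a concavity property of this curve.

The results are asymptotic. We have not given numerical error constants at a finite frequency, and no simulations were carried out. Afterbounces die out in the limit considered, so the resonance structure analysed by HBGL is not addressed. We have not proved that the periodic solution is unique, that $\Gamma$ has only one minimum, or that $M$ is log-concave for $p>3/2$.

\appendix

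\section{The second-order threshold coefficient}\label{appA}

Let $h=0$, $\kappa=1$ and $L=\ln(R/R_c)$. Put $n_1=\mu\alpha$ and $n_0=\nu+n_1$. The RP equation becomes
\[
\eps^2R_c^2e^{2L}\big(L''+\tfrac52L'^2\big)+\eps\,n(L)L'=U(L)+p\cos x-p_B ,
\]
where
\[
n(L)=\nu+n_1e^{-2L},\qquad U=\tfrac b2\big(e^{-3L}-3e^{-L}+2\big)=\tfrac{3b}2L^2\big(1-\tfrac43L+\tfrac{13}{12}L^2+\dots\big).
\]
Write $L=L_0+\eps L_1+\dots$. Solving $U(L_0)=2p_B\sin^2(x/2)$, with $k^2=p_B/3b$, gives
\[
L_0=kx+\tfrac23k^2x^2+\big(\tfrac{41}{72}k^3-\tfrac1{24}k\big)x^3+\dots .
\]
At first order $p_1=n_0k$. Using $U_L(L_0)L_0'=p_B\sin x$, we get
\[
L_1=\frac{\big(n(L_0)L_0'-p_1\cos x\big)L_0'}{p_B\sin x}.
\]
Expanding at $x=0$,
\[
p_BL_1(0)=k^3\big(\tfrac43n_0-2n_1\big),\qquad p_BL_1'(0)=k^4\big(\tfrac{251}{72}n_0-\tfrac{14}3n_1\big)+\tfrac38n_0k^2 .
\]
The second-order equation at $x=0$ then gives
\begin{align*}
p_2&=R_c^2\big(\tfrac43+\tfrac52\big)k^2+n_0L_1'(0)-2n_1kL_1(0)-\frac{p_B}{2k^2}L_1(0)^2\\
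&=\tfrac{23}6R_c^2k^2+\frac{k^4\big(\frac{187}{72}n_0^2-\frac{14}3n_0n_1+2n_1^2\big)+\frac38k^2n_0^2}{p_B}.
\end{align*}
Finally, $\eps n_0P_0=\vartheta\omega$, $\eps n_1P_0=\vartheta_s\omega$ and $\eps^2R_c^2P_0=\rho_l\omega^2R_B^2$. This yields (\ref{main1}).

\section{Monotonicity and log-concavity of $M$}\label{appB}

In this appendix $0\le\theta<x_+$ and $-\theta<x\le x_m$. We write $v=r'$, $V=r^3$ and $a=M_\theta/M$.

\paragraph{Monotonicity.}
Linearizing the second equation of (\ref{forms}) shows that a variation $\phi$ of $r^2$ satisfies
\begin{equation}\label{phi}
(r\phi')'=v^2\phi/r .
\end{equation}
The particular solution $\partial_\theta r^2$ is positive and increasing just after $-\theta$. By (\ref{phi}) it remains so. Evaluating it at $x_m$ gives $a>0$.

\paragraph{Position of the maximum.}
For $x<x_m$, (\ref{forms}) gives
\[
0<rv\le p\sin x-x+\sqrt{p^2-1}-x_+ .
\]
The right-hand side is negative at $x=\pi$, so $x_m<\pi$. On $0<x<\pi$ it increases with $p$, and at $p=3/2$, $x=1.8$ it is below $-0.06$. Hence $x_m<1.8$ for $p\le3/2$.

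\paragraph{Two positive weights.}
Now let $\phi$ solve (\ref{phi}) with $\phi(x_m)=0$ and $\phi'(x_m)=-1$. Following the equation backwards shows that $\phi>0$ and $\phi'<0$ for $x<x_m$. Define
\[
A=r\big[(rv)'\phi-rv\phi'\big],\qquad B=\frac{\phi}{2rv},\qquad m=pr\phi=\tfrac23pBV' .
\]
From (\ref{forms}) one finds $(r(rv)')'=rT'+v^3$. With (\ref{phi}), this gives
\begin{equation}\label{AB}
A'=rT'\phi=-m\sin x,\qquad B'=-\frac{A}{2r^3v^2}.
\end{equation}
Since $A(x_m)=0$, we have $A(x)=\int_x^{x_m}m(\xi)\sin\xi\,\dd\xi>0$ for $0\le x<x_m$. For $x<0$, $T$ is increasing, so (\ref{hod}) gives $v^2\le2T/3$. Then $(rv)'>0$, and again $A>0$. Thus $B$ is positive and decreasing. It has a finite limit at $x_m$.

At $x=-\theta$, equation (\ref{phi}) has a regular singular point with exponents $\pm1$. So $A$ is bounded there and $r^3B\to0$.

\paragraph{Second variation.}
For $0\le z\le1$, let $y(z,\theta)$ be the phase at which $r=zM$ during the expansion. Let $W(z,\theta)$ be the value of $v^2$ at that phase. Then
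\[
y_z=MW^{-1/2},\qquad (z^3W)_z=2z^2T(y),\qquad y(0,\theta)=-\theta,\qquad W(1,\theta)=0 .
\]
Subscripts 1 and 2 denote first and second $\theta$-derivatives at fixed $z$, regarded as functions of $x=y$. Differentiating $\ln y_z=\ln M-\frac12\ln W$ gives
\[
y_1'=a-\frac{W_1}{2W},\qquad y_2'=a_\theta+y_1'^2+2(a-y_1')^2-\frac{W_2}{2W}.
\]
Differentiating the equation for $W$ twice gives
\[
(r^3W_2)'=2r^2v\,(T'y_2+T''y_1^2).
\]
By (\ref{AB}), the terms in $y_2$ and $W_2$ cancel in the following derivative:
\[
(Ay_2-Br^3W_2)'=A\big[a_\theta+y_1'^2+2(a-y_1')^2\big]+m\,y_1^2\cos x .
\]

The quantity $Ay_2-Br^3W_2$ vanishes at both ends. At $z=0$, $y$ and $W$ are smooth and $y_2=0$. Near $z=1$ the maximum is non-degenerate, so $y$ and $W/(1-z)$ are smooth functions of $(\sqrt{1-z},\theta)$, the latter positive. Hence $y_1'$ and $y_2$ are bounded there, while $A$ and $W_2$ tend to zero. Integration over $(-\theta,x_m)$ yields
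\begin{equation}\label{ident}
-a_\theta\int A\,\dd x=\int A\big[y_1'^2+2(a-y_1')^2\big]\dd x+\int m\,y_1^2\cos x\,\dd x .
\end{equation}
If $x_m\le\pi/2$, the right-hand side is positive because $a>0$. Thus $a_\theta<0$ in that case.

\paragraph{The interval beyond $\pi/2$.}
It remains to treat $p\le3/2$ with $\pi/2<x_m<1.8$. Let $Y_0$ be the minimum of $y_1^2$ on $[0,x_+]$. For $\pi/2<\xi<x_m$, the Cauchy--Schwarz inequality gives
\[
y_1(\xi)^2\le2Y_0+2\xi\int_0^\xi y_1'^2\,\dd x .
\]
On this interval $2\xi|\cot\xi|<0.85$ and $|\cos\xi|<0.23$. Exchanging the order of integration and using the integral for $A$, we obtain
\begin{equation}\label{bad}
\int_{\pi/2}^{x_m}m\,y_1^2|\cos x|\,\dd x\le2Y_0\int_{\pi/2}^{x_m}m|\cos x|\,\dd x+0.85\int_0^{x_m}Ay_1'^2\,\dd x .
\end{equation}

Let $V_+$ and $B_+$ be the values at $x_+$. Since $(r^3v^2)'=\frac23TV'$, we have $\int_{-\theta}^{x_m}TV'\,\dd x=0$. As $T\le-1$ beyond $\pi/2$, it follows that
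\[
V(x_m)-V(\pi/2)\le(p-1)V_+\le\tfrac12V_+ .
\]
On $[-\theta,x_+]$ the function $r^{5/2}$ is convex by (\ref{forms}), and hence so is $V$. Since $\theta<x_+$, this gives $V(0)\le\frac12V_+$. Finally, $\cos x\ge2/3$ on $[0,x_+]$, and $B$ is decreasing. Therefore
\[
2\int_{\pi/2}^{x_m}m|\cos x|\,\dd x\ \le\ 0.23\cdot\tfrac23pB_+V_+\ <\ \tfrac13\cdot\tfrac23pB_+V_+\ \le\ \int_0^{x_+}m\cos x\,\dd x .
\]
So the first term on the right of (\ref{bad}) is absorbed by the contribution of $[0,x_+]$ to the last integral in (\ref{ident}). We are left with
\[
-a_\theta\int A\,\dd x\ \ge\ \int A\big[0.15\,y_1'^2+2(a-y_1')^2\big]\dd x\ >\ 0 .
\]
This proves $(\ln M)_{\theta\theta}<0$ for $p\le3/2$.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Akhatov, I., Gumerov, N., Ohl, C.~D., Parlitz, U. \& Lauterborn, W. 1997 \emph{Phys. Rev. Lett.} \textbf{78}, 227.

Beno\^it, E., Callot, J.-L., Diener, F. \& Diener, M. 1981 Chasse au canard. \emph{Collect. Math.} \textbf{32}, 37.

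Blake, F.~G. 1949 Tech. Mem. 12, Acoustics Research Laboratory, Harvard University.

Carr, J. 1981 \emph{Applications of Centre Manifold Theory}. Springer.

Coulombel, P. \& Denner, F. 2025 Cavitation onset in transient pressure fields. arXiv:2510.16939.

Fyrillas, M.~M. \& Szeri, A.~J. 1994 \emph{J. Fluid Mech.} \textbf{277}, 381.

Hakl, R., Torres, P.~J. \& Zamora, M. 2012 \emph{Topol. Methods Nonlinear Anal.} \textbf{39}, 199.

Harkin, A., Nadim, A. \& Kaper, T.~J. 1999 On acoustic cavitation of slightly subcritical bubbles. \emph{Phys. Fluids} \textbf{11}, 274.

Hilgenfeldt, S., Brenner, M.~P., Grossmann, S. \& Lohse, D. 1998 Analysis of Rayleigh--Plesset dynamics for sonoluminescing bubbles. \emph{J. Fluid Mech.} \textbf{365}, 171.

Krupa, M. \& Szmolyan, P. 2001 \emph{Nonlinearity} \textbf{14}, 1473.

L\"ofstedt, R., Barber, B.~P. \& Putterman, S.~J. 1993 \emph{Phys. Fluids A} \textbf{5}, 2911.

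Louisnard, O. 2008 Analytical expressions for primary Bjerknes force on inertial cavitation bubbles. \emph{Phys. Rev. E} \textbf{78}, 036322; arXiv:1302.5838.

Louisnard, O. \& Gomez, F. 2003 \emph{Phys. Rev. E} \textbf{67}, 036610.

Mishchenko, E.~F. \& Rozov, N.~Kh. 1980 \emph{Differential Equations with Small Parameters and Relaxation Oscillations}. Plenum.

Ritchie, P., Karabacak, \"O. \& Sieber, J. 2019 Inverse-square law between time and amplitude for crossing tipping thresholds. \emph{Proc. R. Soc. A} \textbf{475}, 20180504; arXiv:1709.02645.

Tikhonov, A.~N. 1952 \emph{Mat. Sbornik} \textbf{31}, 575.
\par}

\end{document}
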